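\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ob}{\overline\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Linear hyperbolic systems in a rectangle]{A short proof of well-posedness
for linear hyperbolic systems in a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Temam on symmetric hyperbolic
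systems in a rectangle, for constant and variable coefficients at once. The
elliptic modes are solved by one trigonometric expansion and a Neumann series,
and the hyperbolic modes by integration along characteristics. Coefficients of
class $\mathcal C^1$ suffice. We also determine exactly when the two descriptions
of the domain of an elliptic mode used by these authors agree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article is concerned with the initial and boundary value problem for the
symmetric hyperbolic system
\begin{equation}\label{eq:system}
  u_t+A_1u_x+A_2u_y=f
\end{equation}
in a rectangle. Corners can make such a problem ill-posed \cite{Osh73,Osh74}, and
the theory of dissipative boundary conditions in smooth domains \cite{LP60} does
not apply directly. After treating the shallow water equations in \cite{HT12},
Huang and Temam \cite{HT13} considered all systems with $A_1,A_2$ non-singular and
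$A_1^{-1}A_2$ diagonalizable over $\C$. They split the system into scalar
hyperbolic modes and $2\times2$ elliptic modes, and they imposed boundary
conditions mode by mode. Their main result is that the resulting problem is
governed by a contraction semigroup in $L^2$ for constant coefficients
\cite[Theorems 2.4 and 2.5]{HT13}, and by a quasi-contraction semigroup for
$\mathcal C^{1,\gamma}$ coefficients \cite[Theorem 3.3]{HT13}. Both statements are
contained in Theorem~\ref{thm:main} below. We know of no proof of them other than
the original one. The work of Halpern and Rauch on corners \cite{HR17} assumes
that the stationary operator is elliptic, which excludes hyperbolic modes.

The modes and the boundary conditions used here are those of \cite{HT13}; the
difference is in how the modes are solved. In \cite{HT13}, an elliptic mode is
transformed by a quasi-conformal change of coordinates into mixed problems for the
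Laplacian in a curvilinear polygon. These are solved with results of
\cite{Gri85}, and the adjoint operator is then studied through a trace theorem and
a density theorem. We stay in the rectangle. Under the given boundary conditions,
the two operators $\partial_x\pm i\partial_y$ are explicit isometries onto $L^2$,
and every elliptic mode is, up to a factor, a perturbation of one of them of
relative norm less than one. For a hyperbolic mode, the density theorems of
\cite{HT13} are replaced by a supply of explicit solutions that vanish near the
corners. Used forwards, these solutions give existence, and used backwards they
give uniqueness. No result of \cite{HT12,HT13} is used.

The ingredients are classical. Solving a Beltrami equation by a Neumann series in
an $L^2$ isometry goes back to Ahlfors, Bojarski and Vekua (see
\cite{Vek62,AIM09}). A version with a boundary condition in the disc is
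\cite[Proposition 2.4]{ACFJK}, and Lemma~\ref{lem:beltrami} is its counterpart
for mixed conditions in a rectangle. The equality of norms in that lemma amounts
to an identity from \cite{Gri85} which is also used in \cite{HT13}. For the
method of characteristics in domains with corners see \cite{GR96}, and for
duality between weak and strong solutions see \cite{Fri44,LP60}.

One point in the statement needs care. In \cite{HT13}, the domain of an elliptic
mode is introduced as a space $\X_0$ of $L^2$ functions with weak traces on the
sides. It is then asserted to be the space $V$ of $H^1$ functions satisfying the
boundary conditions \cite[Propositions 2.1 and 3.1]{HT13}, and the semigroup is
constructed on $V$. We take $V$ as the domain. We also show that $\X_0=V$ if and
only if a sign condition holds at two corners, and that otherwise the operator
with domain $\X_0$ generates no semigroup. Thus we prove the theorem in all cases
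with the domain $V$, and with the domain $\X_0$ in all the cases in which it is
true. Differences between weak and strong realizations are a known phenomenon
\cite{Moy68}, and similar angle conditions occur for Dirac operators
\cite{LO17,PV19}.

The plan of the article is the following. Section~\ref{sec:ibvp} treats the two
modes and then the full system. Appendix~\ref{sec:diag} constructs the
decomposition into modes, including its $\mathcal C^1$ dependence on the point.
Appendix~\ref{sec:domain} compares $\X_0$ with $V$; it is not needed for the proof
of Theorem~\ref{thm:main}.

\section{The initial and boundary value problem}\label{sec:ibvp}

Let $\Omega=(0,L_1)\times(0,L_2)$, with closed sides
$\Gamma_W,\Gamma_E,\Gamma_S,\Gamma_N$ given by $x=0$, $x=L_1$, $y=0$, $y=L_2$, and
with outer normal $\nu$. We write $\inner\cdot\cdot$ and $\norm\cdot$ for the real
scalar product and the norm of $L^2(\Omega)$, for any number of components, and
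$|\cdot|$ for the Euclidean norm of a vector or the operator norm of a matrix.

\subsection{The modes and their boundary conditions}

\begin{defn}\label{def:mode}
An operator $\T=T_1\partial_x+T_2\partial_y$ with real coefficients in
$\mathcal C^1(\Ob)$ is a \emph{hyperbolic mode} if $T_k=\alpha_k$, $k=1,2$, are
scalar functions with no zero in $\Ob$. It is an \emph{elliptic mode} if
\[
T_k=\begin{pmatrix}\alpha_k&\beta_k\\ \beta_k&-\alpha_k\end{pmatrix},\qquad k=1,2,
\]
where $\alpha_2\beta_1-\alpha_1\beta_2$ has no zero in $\Ob$ and neither
$\alpha_1$ nor $\alpha_2$ takes both signs.
\end{defn}

Let $\Gamma_-$ be the union of two sides: $\Gamma_W$ if $\alpha_1\ge0$ and
$\Gamma_E$ otherwise, and $\Gamma_S$ if $\alpha_2\ge0$ and $\Gamma_N$ otherwise.
Let $\Gamma_+$ be the union of the other two sides. With
$\alpha=(\alpha_1,\alpha_2)$, we have $\pm\nu\cdot\alpha\ge0$ on $\Gamma_\pm$. The
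boundary conditions of \cite{HT13} are
\begin{equation}\label{eq:bc}
\begin{cases}
v=0\text{ on }\Gamma_-&\text{for a hyperbolic mode},\\
v_1=0\text{ on }\Gamma_-,\quad v_2=0\text{ on }\Gamma_+&\text{for an elliptic mode}.
\end{cases}
\end{equation}
The reflections $x\mapsto L_1-x$ and $y\mapsto L_2-y$ change the signs of $T_1$
and $T_2$ respectively. When studying one mode we may therefore assume that
\begin{equation}\label{eq:normal}
\alpha_1,\alpha_2\ge0,\qquad\Gamma_-=\Gamma_W\cup\Gamma_S,\qquad
\Gamma_+=\Gamma_E\cup\Gamma_N .
\end{equation}

Let $\X=\{v\in L^2:\T v\in L^2\}$, with the graph norm. For $v\in\X$, the
derivative $v_x=T_1^{-1}(\T v-T_2v_y)$ lies in $L^2(0,L_1;H^{-1}(0,L_2))$. So $v$
has traces in $H^{-1}(0,L_2)$ on the vertical sides, and they depend continuously
on $v\in\X$. The same holds for the horizontal sides. We set
\[
\X_0=\{v\in\X: v\text{ satisfies \eqref{eq:bc}}\},\qquad V=\X_0\cap H^1,
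\]
and we take $\D(\T)=\X_0$ for a hyperbolic mode and $\D(\T)=V$ for an elliptic
mode.

For $v\in H^1$, the symmetry of $T_1$ and $T_2$ gives
\begin{equation}\label{eq:green}
2\inner{\T v}{v}=\int_{\partial\Omega}v^t(\nu_1T_1+\nu_2T_2)v\,ds
-\inner{(T_{1x}+T_{2y})v}{v}.
\end{equation}
If $v\in V$, the boundary integrand equals $|\nu\cdot\alpha|\,|v|^2\ge0$ for both
kinds of mode. Hence, with $\kappa=\frac12\sup|T_{1x}+T_{2y}|$,
\begin{equation}\label{eq:energy}
\norm{(\omega+\T)v}\ge(\omega-\kappa)\norm v,\qquad v\in V,\quad\omega>\kappa .
\end{equation}

\subsection{The scalar (hyperbolic) case}

\begin{prop}\label{prop:hyp}
Let $\T$ be a hyperbolic mode and $\omega>3\kappa$. Then
$\omega+\T:\D(\T)\to L^2$ is bijective, and $V$ is dense in $\D(\T)$ for the graph
norm.
\end{prop}

\begin{proof}
Assume \eqref{eq:normal}. Let $\mathcal V_\pm$ be the space of functions in
$\mathcal C^1(\Ob)$ that vanish near $\Gamma_\pm$ and near the four corners.

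We first show that $(\omega+\T)\mathcal V_-$ is dense in $L^2$. Extend $\alpha$ to
a bounded $\mathcal C^1$ field on $\R^2$ whose components are bounded below by a
positive constant. Let $\Phi_t$ be its flow and $\gamma$ the orbit of the corner
$(L_1,L_2)$. For $g\in\mathcal C^1_c(\Omega\setminus\gamma)$, extended by zero, put
\[
\phi(z)=\int_0^\infty e^{-\omega t}g(\Phi_{-t}z)\,dt .
\]
For $z$ near $\Ob$ only a bounded range of $t$ contributes, so
$\phi\in\mathcal C^1(\Ob)$. Differentiation along the flow gives
$(\omega+\T)\phi=g$. Both coordinates of $\Phi_{-t}z$ decrease with $t$, so $\phi$
vanishes near $\Gamma_-$, which contains three corners. It vanishes near the
fourth because $\gamma$ misses the support of $g$. Thus $\phi\in\mathcal V_-$.
Since $\gamma$ is a closed null set, these $g$ are dense in $L^2$.

The operator $-\T$ is a hyperbolic mode with $\Gamma_-$ and $\Gamma_+$ exchanged.
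Therefore $(\omega-\T)\mathcal V_+$ is also dense, and \eqref{eq:energy} holds for
$-\T$ on $\mathcal V_+$.

\emph{Existence.} Given $g\in L^2$, take $\phi_m\in\mathcal V_-$ with
$(\omega+\T)\phi_m\to g$. By \eqref{eq:energy}, $\phi_m$ converges in $\X$. The
limit $v$ satisfies $(\omega+\T)v=g$, and it lies in $\X_0$ by the continuity of
the traces.

\emph{Uniqueness.} Let $v\in\X_0$ satisfy $(\omega+\T)v=0$, and let
$\phi\in\mathcal V_+$. Then
\begin{equation}\label{eq:dual}
0=\inner{(\omega+\T)v}{\phi}
=\inner{v}{(\omega-\T)\phi}-\inner{v}{(\operatorname{div}\alpha)\phi}.
\end{equation}
Indeed, since $\phi$ vanishes near the corners, a partition of unity reduces
\eqref{eq:dual} to the case where $\phi$ vanishes near the horizontal sides, or
near the vertical ones. In the first case, \eqref{eq:dual} is an integration by
parts in $x$ for $v\in H^1(0,L_1;H^{-1}(0,L_2))$. The end terms vanish because
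$v=0$ on $\Gamma_W$ and $\phi=0$ on $\Gamma_E$. The second case is symmetric. For
$g=(\omega-\T)\phi$ we obtain
\[
|\inner vg|\le2\kappa\norm v\norm\phi\le\frac{2\kappa}{\omega-\kappa}\norm v\norm g .
\]
These $g$ are dense and $2\kappa<\omega-\kappa$, so $v=0$.

Finally, by uniqueness, every $v\in\X_0$ is the solution constructed above for
$g=(\omega+\T)v$. It is thus a limit in $\X$ of elements of
$\mathcal V_-\subset V$.
\end{proof}

\subsection{The elliptic case}

Assume \eqref{eq:normal}. We identify $v=(v_1,v_2)^t$ with $w=v_1+iv_2$, and we
regard all function spaces as real vector spaces. With $\tau_k=\alpha_k-i\beta_k$,
the vector $T_kv$ corresponds to $\overline{\tau_kw}$. Hence
\begin{equation}\label{eq:complex}
\overline{\T w}=\tau_1(w_x+\mu w_y),\qquad
\mu=\frac{\tau_2}{\tau_1}
=\frac{(\alpha_1\alpha_2+\beta_1\beta_2)+i(\alpha_2\beta_1-\alpha_1\beta_2)}{|\tau_1|^2},
\end{equation}
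and $\mu$ is nowhere real. By the Poincar\'e inequality, $\norm{\nabla w}$ is a
norm on $V$ equivalent to that of $H^1$.

\begin{lemma}\label{lem:beltrami}
For every continuous $\mu:\Ob\to\C\setminus\R$, the operator
$\partial_x+\mu\partial_y$ is an isomorphism from $V$ onto $L^2$.
\end{lemma}

\begin{proof}
Let $p_j=(j+\frac12)\pi/L_1$ and $q_k=(k+\frac12)\pi/L_2$ for $j,k\ge0$. Each of
the families $(\sin p_jx)$ and $(\cos p_jx)$ is an orthogonal basis of
$L^2(0,L_1)$, with all norms equal to $\sqrt{L_1/2}$, and likewise in $y$. Expand
$w\in V$ as
\[
w=\sum_{j,k}\big(a_{jk}\sin p_jx\,\sin q_ky+i\,b_{jk}\cos p_jx\,\cos q_ky\big),
\qquad a_{jk},b_{jk}\in\R .
\]
The sines and $v_1$ vanish at the left end of each interval, and the cosines and
$v_2$ vanish at the right end. So no boundary term appears when the coefficients
of $w_x$ and $w_y$ are computed by parts, and the series can be differentiated
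once term by term. For $D_\pm=\partial_x\pm i\partial_y$ this gives
\[
D_\pm w=\sum_{j,k}\big((p_ja_{jk}\pm q_kb_{jk})\cos p_jx\,\sin q_ky
+i(\pm q_ka_{jk}-p_jb_{jk})\sin p_jx\,\cos q_ky\big).
\]
The matrix
$\left(\begin{smallmatrix}p_j&\pm q_k\\ \pm q_k&-p_j\end{smallmatrix}\right)$ is
$(p_j^2+q_k^2)^{1/2}$ times an orthogonal matrix. Therefore
$\norm{D_\pm w}=\norm{\nabla w}$, and the range of $D_\pm$ contains every finite
sum of the last form. Thus $D_+$ and $D_-$ are isometries from $V$ \emph{onto}
$L^2$. Now
\[
\partial_x+\mu\partial_y=\tfrac12(1-i\mu)D_++\tfrac12(1+i\mu)D_- .
\]
If $\Im\mu>0$, then $\eta=(1+i\mu)/(1-i\mu)$ satisfies $\sup|\eta|<1$, and
\[
\partial_x+\mu\partial_y=\tfrac12(1-i\mu)\,(I+\eta D_-D_+^{-1})\,D_+ .
\]
The middle factor is invertible in $L^2$ by a Neumann series. If $\Im\mu<0$,
exchange $D_+$ and $D_-$.
\end{proof}

\begin{prop}\label{prop:ell}
Let $\T$ be an elliptic mode and $\omega>\kappa$. Then $\omega+\T:V\to L^2$ is
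bijective.
\end{prop}

\begin{proof}
By \eqref{eq:complex} and Lemma~\ref{lem:beltrami}, $\T:V\to L^2$ is an
isomorphism. By Rellich's theorem, $\T^{-1}$ is compact in $L^2$. The operator
$\omega+\T=(I+\omega\T^{-1})\T$ is injective by \eqref{eq:energy}, so it is
bijective by the Fredholm alternative.
\end{proof}

\subsection{The full system}

We make the following assumption.
\begin{itemize}
\item[(H)] $A_1,A_2\in\mathcal C^1(\Ob)$ are real symmetric non-singular
$n\times n$ matrices. The matrix $A_1^{-1}A_2$ is diagonalizable over $\C$ at each
point, and the number of its distinct eigenvalues is constant in $\Ob$.
\end{itemize}
For constant coefficients, this is the hypothesis of \cite[Theorem 2.5]{HT13}. For
variable coefficients, it follows from the hypotheses of
\cite[Subsection 3.3]{HT13}.

Call $P\in\mathcal C^1(\Ob;GL(n,\R))$ a \emph{reduction} if
\[
\bar A=(P^tA_1P)\,\partial_x+(P^tA_2P)\,\partial_y
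\]
is a direct sum of modes. Theorem~\ref{thm:diag} shows that a reduction exists
under (H). Given any reduction, let $\D(\bar A)$ be the product of the domains of
its modes, and define in $H=L^2(\Omega)^n$
\[
Au=A_1u_x+A_2u_y,\qquad\D(A)=P\,\D(\bar A).
\]
The initial and boundary value problem for \eqref{eq:system} is
\begin{equation}\label{eq:cauchy}
\frac{du}{dt}+Au=f,\qquad u(0)=u_0 .
\end{equation}
A weak solution is a function $u\in\mathcal C([0,T];H)$ such that
$\int_0^tu\in\D(A)$ and $u(t)+A\int_0^tu=u_0+\int_0^tf$ for all $t$.

\begin{thm}\label{thm:main}
Assume \textup{(H)} and let $P$ be any reduction. Then $-A$ generates a strongly
continuous semigroup $(S(t))_{t\ge0}$ in $H$, with
\[
\norm{S(t)}\le e^{\omega_0t},\qquad\omega_0=\tfrac12\sup_{\Ob}|A_{1x}+A_{2y}| .
\]
For constant coefficients it is a contraction semigroup. Moreover:
\begin{enumerate}[i)]
\item if $u_0\in H$ and $f\in L^1(0,T;H)$, then \eqref{eq:cauchy} has a unique
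weak solution, namely $u(t)=S(t)u_0+\int_0^tS(t-s)f(s)\,ds$;
\item if $u_0\in\D(A)$ and $f,f'\in L^1(0,T;H)$, then \eqref{eq:cauchy} has a
unique strong solution $u\in\mathcal C([0,T];\D(A))\cap\mathcal C^1([0,T];H)$.
\end{enumerate}
\end{thm}

\begin{proof}
The domain $\D(A)$ is dense, since it contains $\mathcal C_c^1(\Omega)^n$. We have
\begin{equation}\label{eq:congr}
P^tAP=\bar A+K,\qquad K=P^t(A_1P_x+A_2P_y),
\end{equation}
and $K$ is a bounded multiplication operator.

Let $u=Pv$ with $v\in\D(\bar A)\cap H^1$, and apply \eqref{eq:green} to $A$ and
$u$. The boundary integrand $u^t(\nu_1A_1+\nu_2A_2)u$ is the sum of the boundary
integrands of the modes, so it is non-negative. Hence
\begin{equation}\label{eq:accretive}
\inner{Au}{u}\ge-\omega_0\norm u^2 .
\end{equation}
By Proposition~\ref{prop:hyp} and \eqref{eq:congr}, such $u$ are dense in $\D(A)$
for the graph norm. So \eqref{eq:accretive} holds on $\D(A)$.

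Let $\bar\kappa$ be the largest of the constants $\kappa$ of the modes. By
Propositions~\ref{prop:hyp} and \ref{prop:ell} and by \eqref{eq:energy}, the
operator $\omega+\bar A$ is bijective for $\omega>3\bar\kappa$, and its inverse
has norm at most $1/(\omega-\bar\kappa)$. Choose constants $c,\delta>0$ with
$\delta I\le cP^tP\le I$ in $\Ob$, and write
\[
P^t(c\omega+A)P=(\omega+\bar A)-\big[\omega(I-cP^tP)-K\big].
\]
The bracket has norm at most $(1-\delta)\omega+\norm K$, which is less than
$\omega-\bar\kappa$ for large $\omega$. By a Neumann series,
$c\omega+A:\D(A)\to H$ is bijective for all large $\omega$.

The Lumer--Phillips theorem \cite[Theorem 1.4.3]{Paz83} states that $-B$ generates
a contraction semigroup if $B$ is densely defined, $\inner{Bu}{u}\ge0$ on its
domain, and $\lambda+B$ is onto for some $\lambda>0$. We apply it to
$B=A+\omega_0$. Assertions i) and ii) hold for the generator of any strongly
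continuous semigroup \cite[Proposition 3.1.16 and Corollary 3.1.17]{ABHN11}.
\end{proof}

\begin{rmk}
As in \cite{HT13}, a system with a Friedrichs symmetrizer
$S_0\in\mathcal C^1(\Ob)$ is made symmetric by the unknown $S_0^{1/2}u$. If $S_0$
is not constant, this adds a bounded term of order zero, which only changes the
exponent $\omega_0$.
\end{rmk}

\appendix

\section{Diagonalization by congruence}\label{sec:diag}

At a single point, the next result is \cite[Theorem A.1]{HT13}, a case of the
classical normal form of a pair of symmetric matrices (see \cite{Uhl73}). To
follow the normal form from point to point, we adapt the standard intertwining of
nearby projections \cite[Chapter I, \S4.6]{Kat76}.

\begin{thm}\label{thm:diag}
Under \textup{(H)} there is a reduction $P$. It can be chosen so that
$\alpha_1,\alpha_2>0$ and $\alpha_2\beta_1-\alpha_1\beta_2=1$ in each elliptic
mode, and so that $P$ is constant if $A_1$ and $A_2$ are.
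\end{thm}

\begin{proof}
Let $M=A_1^{-1}A_2$, and consider the complex \emph{bilinear} form
$b(\xi,\xi')=\xi^tA_1\xi'$ on $\C^n$. Since
$b(M\xi,\xi')=\xi^tA_2\xi'=b(\xi,M\xi')$, the eigenspaces of $M$ are mutually
$b$-orthogonal, and $b$ is non-degenerate on each of them. Diagonalizing $b$ on
each eigenspace, we obtain at any given point a basis with
\begin{equation}\label{eq:basis}
Me_j=\lambda_je_j,\qquad b(e_j,e_k)=\pm\delta_{jk}.
\end{equation}
We take $e_j$ real when $\lambda_j$ is real. We take the other vectors in
conjugate pairs, with $b(e_j,e_j)=1$.

\emph{Step 1: the basis can be chosen of class $\mathcal C^1$.} There is nothing
to do for constant coefficients. In general, distinct eigenvalues never meet, by
(H). The spectral projections $\Pi_l$, given by contour integrals of the
resolvent, and the eigenvalues $\operatorname{tr}(M\Pi_l)/\operatorname{tr}\Pi_l$
are therefore locally $\mathcal C^1$. They can be labelled globally because $\Ob$
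is simply connected, and complex conjugation permutes the labels in the same way
at all points. For $z,z'\in\Ob$, define the real matrices
\[
R=\sum_l\Pi_l(z)\Pi_l(z'),\qquad G=A_1(z')^{-1}R^tA_1(z)R .
\]
The matrix $R$ maps each eigenspace of $M(z')$ into the corresponding eigenspace
of $M(z)$, and $b_{z'}(\xi,G\xi')=b_z(R\xi,R\xi')$. Hence $G$ is symmetric for
$b_{z'}$ and preserves each eigenspace of $M(z')$.

Since $G=I$ when $z=z'$, there is $\varepsilon>0$ such that $|G-I|<1$ whenever
$|z-z'|<\varepsilon$. For such points put $U(z,z')=RG^{-1/2}$, where $G^{-1/2}$ is
defined by the binomial series. This matrix is real and $\mathcal C^1$ in
$(z,z')$. It maps eigenspaces to the corresponding eigenspaces, and
$b_z(U\xi,U\xi')=b_{z'}(\xi,\xi')$. Choose \eqref{eq:basis} at the corner $0$, and
fix an integer $N>\operatorname{diam}\Omega/\varepsilon$. Then
\[
e_j(z)=U\big(z,\tfrac{N-1}Nz\big)\cdots U\big(\tfrac2Nz,\tfrac1Nz\big)\,
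U\big(\tfrac1Nz,0\big)\,e_j(0)
\]
is the required basis.

\emph{Step 2: the columns of $P$.} Each real $e_j$ is taken as a column. It gives
the hyperbolic mode $(\alpha_1,\alpha_2)=\pm(1,\lambda_j)$. For a pair $e,\bar e$
with $Me=\lambda e$ and $\Im\lambda>0$, take the two columns $\Re(ce)$ and
$-\Im(ce)$, where $c=\rho\lambda^{-1/4}$ (principal branch) and $\rho>0$. The
vector with coordinates $v_1,v_2$ in these columns is $\xi=\Re(wce)$, where
$w=v_1+iv_2$. By \eqref{eq:basis},
\[
\xi^tA_k\xi=\Re(\tau_kw^2),\qquad
\tau_1=\tfrac12\rho^2\lambda^{-1/2},\quad\tau_2=\tfrac12\rho^2\lambda^{1/2}.
\]
Writing $\tau_k=\alpha_k-i\beta_k$, we recognize the quadratic form of the matrix
$T_k$ of Definition~\ref{def:mode}. Here $\alpha_k=\Re\tau_k>0$, and
$\alpha_2\beta_1-\alpha_1\beta_2=|\tau_1|^2\Im\lambda$ equals $1$ if
$\rho^4=4|\lambda|/\Im\lambda$. The columns form a basis of $\R^n$. By
\eqref{eq:basis}, columns belonging to different modes are orthogonal for both
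$A_1$ and $A_2$.
\end{proof}

\section{The domain of an elliptic mode}\label{sec:domain}

The method of this appendix, freezing the coefficients and expanding at a corner,
is the usual one for elliptic problems in polygons \cite{Gri85}.

\begin{thm}\label{thm:domain}
Let $\T$ be an elliptic mode, normalized by \eqref{eq:normal}. Then $\X_0=V$ if
and only if
\begin{equation}\label{eq:corner}
\alpha_1\alpha_2+\beta_1\beta_2\ge0\quad
\text{at the corners }(0,L_2)\text{ and }(L_1,0).
\end{equation}
If \eqref{eq:corner} fails, then $-\T$ with domain $\X_0$ does not generate a
strongly continuous semigroup.
\end{thm}

\begin{proof}
Let $B=\partial_x+\mu\partial_y$, with $\mu$ as in \eqref{eq:complex}. By
Lemma~\ref{lem:beltrami},
\begin{equation}\label{eq:apriori}
\norm{\nabla w}\le C\norm{Bw},\qquad w\in V .
\end{equation}

\emph{Step 1: away from the corners.} Let $w\in\X_0$, and let $\phi$ be a real
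smooth function vanishing near the horizontal sides. Let $w_\epsilon$ be the
convolution of $\phi w$, in $y$ only, with a real mollifier. Friedrichs' lemma
\cite{Fri44} states that the commutator of this convolution with $\mu\partial_y$
is bounded in $L^2$, uniformly in $\epsilon$, when $\mu$ is $\mathcal C^1$. So
$Bw_\epsilon$ is bounded in $L^2$. Since $\partial_yw_\epsilon\in L^2$ and the
convolution preserves \eqref{eq:bc}, we have $w_\epsilon\in V$. Then
\eqref{eq:apriori} gives $\phi w\in V$. The same argument applies to $\mu^{-1}B$
with $x$ and $y$ exchanged. Hence $w$ is $H^1$ up to the boundary, except possibly
at the corners.

\emph{Step 2: freezing the coefficient.} Fix a corner $z_0=(x_0,y_0)$. Let
$r=|z-z_0|$, and let $\chi\ge0$ be a smooth function with small support, equal to
$1$ near $z_0$. The functions $\phi_\epsilon=\chi\max(r-\epsilon,0)$ are uniformly
Lipschitz, so $B(\phi_\epsilon w)$ is bounded in $L^2$. Applying
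\eqref{eq:apriori} to $\phi_\epsilon w\in V$ and letting $\epsilon\to0$, we find
$r\chi\nabla w\in L^2$.

Put $\mu_0=\mu(z_0)$ and $B_0=\partial_x+\mu_0\partial_y$. Since
$|\mu-\mu_0|\le Cr$, we have $B_0(\chi w)\in L^2$. By Lemma~\ref{lem:beltrami},
there is $g\in V$ such that $h=\chi w-g$ satisfies $B_0h=0$. Thus $h$ is a
holomorphic function of
\[
\zeta=e^{i\vartheta}\big((y-y_0)-\mu_0(x-x_0)\big).
\]
We choose $\vartheta\in\R$ so that, near $z_0$, the rectangle is a sector
$0<\arg\zeta<\theta$, with $\theta<\pi$.

\emph{Step 3: expansion at the corner.} Let $\sigma=\pi/2$ at the two corners in
\eqref{eq:corner}, where the boundary condition changes, and let $\sigma=0$ at the
other two. At the former, $\cos\theta=\Re\mu_0/|\mu_0|$, so \eqref{eq:corner}
means $\theta\le\pi/2$. For a suitable $c\in\{1,i\}$, the boundary conditions say
that $c^{-1}\zeta^{-\sigma/\theta}h$ is real on both edges of the sector. As a
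function of $\zeta^{\pi/\theta}$, it extends by Schwarz reflection to a punctured
disc; the reflection is legitimate because $h$ is $H^1$ up to the open edges. Its
Laurent series gives
\[
h=c\sum_{k\in\mathbb Z}a_k\,\zeta^{(\sigma+k\pi)/\theta},\quad a_k\in\R,\qquad
\int_0^\theta|h|^2\,d(\arg\zeta)
=\theta\sum_{k\in\mathbb Z}a_k^2\,|\zeta|^{2(\sigma+k\pi)/\theta}.
\]
Since $h\in L^2$, only exponents greater than $-1$ occur. The largest negative
exponent is $(\sigma-\pi)/\theta$. It is at most $-1$ if $\sigma=0$, and also if
$\sigma=\pi/2$ and $\theta\le\pi/2$. Under \eqref{eq:corner}, therefore, no
negative exponent occurs at any corner. Then $h$, and with it $w$, is $H^1$ near
$z_0$. This proves that $\X_0=V$.

\emph{Step 4: the converse.} If \eqref{eq:corner} fails at $z_0$, then
$\pi/(2\theta)<1$. The function $w=c\chi\,\zeta^{-\pi/(2\theta)}$ is in $L^2$ but
not in $H^1$, and it satisfies \eqref{eq:bc} on each open side. Both $B_0w$ and
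$(\mu-\mu_0)w_y$ are in $L^2$, so $w\in\X_0\setminus V$. For each $\omega>\kappa$,
Proposition~\ref{prop:ell} gives $g\in V$ with $(\omega+\T)(w-g)=0$. Hence $-\T$
with domain $\X_0$ has arbitrarily large positive eigenvalues, which is impossible
for a generator.
\end{proof}

\begin{rmk}
Suppose that $V$ is replaced by $\X_0$ for the elliptic modes in the definition of
$\D(A)$. If every elliptic mode satisfies \eqref{eq:corner} after the
normalization \eqref{eq:normal}, then $A$ is unchanged and Theorem~\ref{thm:main}
applies. Otherwise the new operator is a proper extension of $A$, and the argument
of Step~4 shows that its negative is not a generator. The second case does occur
under the hypotheses of \cite{HT13}. For $\alpha_1=\alpha_2=\frac12$ and
$\beta_1=-\beta_2=1$, we have $\alpha_2\beta_1-\alpha_1\beta_2=1$ and
$\alpha_1\alpha_2+\beta_1\beta_2=-\frac34$.
\end{rmk}

\end{document}
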